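# On the Uniqueness and Saddle Point Property of Minimal Hypertori in Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlotto and Schulz constructed an embedded minimal $S^1\times S^m\times S^m$ in $S^{2m+2}$. We prove that it is the only embedded minimal hypersurface of this topological type with the same rotational symmetry. In particular, the analogue of Lawson's conjecture in $S^4$ holds for hypertori whose symmetry group has dimension at least two. The uniqueness extends to every isoparametric family with equal multiplicities, and the solution is a nondegenerate saddle point of the reduced volume.

---

Let $M$ be a closed isoparametric hypersurface of $S^n$ with $g$ distinct principal curvatures, each of multiplicity $m$, and put $N=n-1=gm$. By Münzner [M], its parallel hypersurfaces $M_y$, $|y|<\pi/(2g)$, fill $S^n$ apart from two focal submanifolds. Here $y$ is the signed distance from the minimal one, and the volume of $M_y$ is proportional to $\cos^m gy$. A simple closed curve $\gamma$ in the strip $\Omega=\mathbb R\times(-\frac{\pi}{2g},\frac{\pi}{2g})$ generates an embedded copy of $S^1\times M$,
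$$\Sigma_\gamma=\{(\omega\operatorname{sech}x,\ \tanh x):(x,y)\in\gamma,\ \omega\in M_y\}\subset S^{n+1}.$$
Its volume is a constant multiple of
$$\int_\gamma e^{-V}ds,\qquad V=n\log\cosh x-m\log\cos gy.\tag{1}$$
As in Hsiang and Lawson [HL], $\Sigma_\gamma$ is minimal exactly when $\gamma$ is a geodesic for this weighted length.

For $g=1$ the geodesic equation has a first integral, and Otsuki [O] showed that the only embedded solution is the Clifford hypersurface. In $S^3$, Brendle [B] removed the symmetry assumption and so proved Lawson's conjecture. For $g\ge2$ no first integral is known. The basic case is $g=2$, where the leaves are products of two $m$-spheres and a shooting argument gives the following [CS].

**Carlotto–Schulz Theorem.** *For each $m\geq 1$, $S^{2m+2}$ contains an embedded minimal $S^1\times S^m\times S^m$ invariant under $SO(m+1)\times SO(m+1)$.*

For $m=1$ this is a minimal three-torus in $S^4$, and it raises the analogue of Lawson's question: is it the only embedded one? To our knowledge, this has been open even among hypertori with the same symmetry.

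**Problem.** *Does* (1) *have only one simple closed geodesic?*

The closest earlier results concern self-shrinkers. Kleene and Møller [KM] conjectured that Angenent's torus is the only embedded shrinking torus of revolution. This was recently proved by Duan [D] in $\mathbb R^3$ and by Perdomo and Wei [PW] in all dimensions; see also Peng [P]. Like [D] and [PW], we establish reflection symmetry before uniqueness. Our equation is different, and we use none of their results.

**Main Theorem.** *Let $g\ge2$.*

(a) *There is exactly one simple closed geodesic $\gamma$ of* (1). *It is strictly convex and symmetric in both axes.*

(b) *The Carlotto–Schulz hypersurface is the only embedded minimal $S^1\times S^m\times S^m$ in $S^{2m+2}$ invariant under the standard action of $SO(m+1)\times SO(m+1)$. Every embedded minimal three-torus in $S^4$ whose symmetry group has dimension at least two is congruent to it.*

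(c) *Among variations constant on each leaf, $\Sigma_\gamma$ has index three and nullity zero. Among those that also respect both reflections, it has index one.*

Part (a) covers all families with $g=3$ or $6$, since their multiplicities are always equal. We claim no novelty for existence, which has also been studied beyond $g=2$, notably by Lai and Wei.

Our parametrization follows Au's proof of the Abresch–Langer conjecture [A]. Au parametrizes by the normal angle and works on half a leaf. He uses a deformation, normalized to keep the area fixed, that moves the two ends in opposite directions, and controls it by the maximum principle and Sturm's theorem. We work on a quarter of $\gamma$. Our deformation widens and flattens the curve while fixing the product $V_xV_y$. It turns the geodesic equation into an order-preserving system.

In §1 we collect the equations. In §2 we show that every simple closed geodesic is convex, and in §3 we prove the comparison principle. Parts (a) and (b) follow in §4, and part (c) in §5.

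## 1. Formulation and Basic Identities

Let $s$ be Euclidean arc length and $(C,S)=(\cos\theta,\sin\theta)$ the unit normal, taken outward on a closed curve. Put $a=V_x=n\tanh x$ and $u=V_y=N\tan gy$. The geodesic equation is
$$x_s=-S,\qquad y_s=C,\qquad \theta_s=\kappa=aC+uS.\tag{2}$$
With $B(v)=N+v^2/N$, we have
$$a'=n-a^2/n,\qquad u'=gB(u),\qquad u'\ge 2N>n\ge a'>0.$$
Reflection in either axis preserves geodesics. The axes are themselves geodesics, so no other geodesic is tangent to them. From (2),
$$(e^{-V}S)_s=ae^{-V},\qquad (e^{-V}C)_s=-ue^{-V},\qquad (e^{-V}\kappa)_s=(u'-a')SCe^{-V}.\tag{3}$$
A geodesic which is a graph $y(x)$ satisfies
$$y''=(1+y'^2)(ay'-u).\tag{4}$$

The second variation of (1) with normal speed $f$ is $-\int fLf\,e^{-V}ds$, where
$$Lf=e^V(e^{-V}f_s)_s+(\kappa^2+a'C^2+u'S^2)f.$$
Direct calculation gives
$$LC=a'C,\qquad LS=u'S,\tag{5}$$
and $L\sinh x=[\kappa^2-a^2C^2/n+(u'-N)S^2]\sinh x$. The Cauchy–Schwarz inequality gives $a^2C^2=(\kappa-uS)^2\le n(\kappa^2+u^2S^2/N)$. Hence
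$$L\sinh x\ge(g-1)B(u)S^2\sinh x\qquad\text{where }x\ge0.\tag{6}$$

When $\kappa>0$ we may use $\theta$ as the parameter. For $1\le\lambda\le N$, a *$\lambda$-quarter* is a solution $(a,v)$ on $[0,\pi/2]$, with $|a|<n$, of
$$a_\theta=-\frac{a'S}{\kappa},\qquad v_\theta=\frac{\lambda B(v)C}{\kappa},\qquad \kappa=aC+vS>0.\tag{7}$$
Here $a'$ stands for $n-a^2/n$. Along a strictly convex closed geodesic, from the rightmost point to the top, $(a,u)$ is a $g$-quarter. The Clifford hypersurface supplies the explicit $1$-quarter
$$a=\frac{nC}{\sqrt{N+C^2}},\qquad v=\frac{NS}{\sqrt{N+C^2}},\qquad \kappa=\sqrt{N+C^2}.\tag{8}$$

## 2. Convexity

Throughout this section, $\gamma$ is a simple closed geodesic. The first lemma is a planar form of the two-piece property of Ros [R], and its proof follows his idea.

**Lemma 1.** *The curve $\gamma$ consists of two graphs $y_+>y_-$ over an interval containing $0$, joined at the two points where $S=0$.*

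*Proof.* Where $S=0$ we have $x_{ss}=-a\ne0$. Critical points of $x$ are therefore strict maxima in $\{x>0\}$ and strict minima in $\{x<0\}$. So $\gamma$ crosses the axis $x=0$, and it suffices to show that it does so only twice.

Suppose there are at least four crossings. Then two arcs of $\gamma$ on the same side of the axis are nested. Otherwise the lowest two crossings would be joined on both sides, and $\gamma$ would be disconnected. We may assume the nested arcs lie in $\{x\ge0\}$.

Let $Q$ be the compact region between them. Its four sides are geodesics and its angles are less than $\pi$. A path in $Q$ of least weighted length between the endpoints of the inner arc is therefore a geodesic. Either it is the inner arc, or it meets $\partial Q$ only at its endpoints and does so transversally.

In both cases, displacing it by $\varepsilon\sinh x$ along a suitable unit normal keeps it in $Q$ for small $\varepsilon>0$, with the same endpoints. By (6), the second variation is negative. This contradicts minimality. ∎

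**Proposition 2.** *We have $\kappa>0$ on $\gamma$.*

*Proof.* At the two ends of the graphs, $\kappa=|a|>0$. Suppose $\kappa\le0$ somewhere on the upper graph. Then $e^{-V}\kappa$ has a nonpositive interior minimum there. By (3), $C=0$ at this point, so $y_+'=0$ and $u=\kappa\le 0$. Since $\gamma$ is not tangent to the axis $y=0$, we get $y_+<0$. Call such a critical point a *dip*. Likewise, if $\kappa\le0$ somewhere on the lower graph, there is a *bump*: a critical point of $y_-$ with $y_->0$.

*Step 1: a dip and a bump cannot both occur.* We translate one graph against the other, a device also used in [KM]. After a reflection, let the dip be at $x_1$ and the bump at $x_2>x_1$. The function
$$G(\sigma,t)=y_+(\sigma)-y_-(t),\qquad x_1\le\sigma\le t\le x_2,$$
is positive on the diagonal and negative at $(x_1,x_2)$. Choose a zero $(\sigma,t)$ for which $t-\sigma$ is least. Then $G\ge0$ at all pairs whose difference is at most $t-\sigma$.

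Increasing $\sigma$ gives $y_+'(\sigma)\ge0$, and decreasing $t$ gives $y_-'(t)\ge0$. Shifting both to the right gives $y_+'(\sigma)\ge y_-'(t)$. If $t=x_2$, this inequality holds anyway because $y_-'(x_2)=0$. Shifting to the left gives the reverse inequality in the same way. So the two points have a common height and a common slope $p\ge0$.

If $p=0$, both second derivatives equal $-u\neq0$. Depending on this sign, increasing $\sigma$ or decreasing $t$ makes $G$ negative, which is impossible. Thus $p>0$, and so $x_1<\sigma<t<x_2$. By (4),
$$y_+''(\sigma)-y_-''(t)=(1+p^2)\,p\,\bigl(a(\sigma)-a(t)\bigr)<0.$$
A small shift of both points now makes $G$ negative, a contradiction.

*Step 2: neither occurs.* By reflection it suffices to exclude a bump. If there is one, Step 1 shows that there is no dip, so $y_+''<0$ everywhere.

The bump is a local maximum of $y_-$, and $y_-'$ tends to $-\infty$ and $+\infty$ at the left and right ends. So there is a local minimum on each side of the bump, and $y_-<0$ at these minima by (4). The bump therefore lies in an interior interval on which $y_->0$, with simple zeros of $y_-$ at both ends.

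On this interval put $\chi_\pm=y_\pm'/u(y_\pm)$. By (4), both functions satisfy
$$\chi'=(1+u^2\chi^2)(a\chi-1)-gB(u)\chi^2,$$
each with its own $u$. Concavity of $y_+$ means $a\chi_+<1$. So at $\chi=\chi_+$ the right side is nonincreasing in $u>0$. As $u(y_+)>u(y_-)>0$, the function $\chi_+$ is a subsolution of the equation for $\chi_-$.

Now $\chi_+$ is bounded, while $\chi_-\to+\infty$ at the left end. Hence $\chi_+<\chi_-$ throughout the interval. This is impossible, because $\chi_-\to-\infty$ at the right end. ∎

## 3. Comparison of Quarters

Where $a>0$, replace $v$ by the product $P=av$. System (7) becomes
$$a_\theta=-\frac{a'S}{\kappa},\qquad P_\theta=F_\lambda(\theta,a,P)=\bigl(\lambda B(v)+a'\bigr)\frac{aC}{\kappa}-a',\tag{9}$$
with $v=P/a$ and $\kappa=aC+vS$. The right side of the first equation is nondecreasing in $P$. Differentiating the second, with $a$ and $P$ as independent variables, gives
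$$\partial_PF_\lambda=\frac{\lambda B'(v)C}{\kappa}-\frac{(\lambda B(v)+a')SC}{\kappa^2},\tag{10}$$
$$\tfrac12a\kappa^2\,\partial_aF_\lambda=PSC\Bigl(\lambda N+n-\frac\lambda NP\cot\theta\Bigr)+\frac{P^2S^2}{n}.\tag{11}$$
The sign of (11) does not depend on $a$. Since $\lambda\le N$, we obtain for $0<\theta<\pi/2$
$$\partial_aF_\lambda>0\qquad\text{whenever}\quad 0<P\cot\theta\le\lambda N.\tag{12}$$
The next lemma provides this bound.

**Lemma 3.** *If a $\lambda$-quarter has $v(0)\le0$ and $a(\pi/2)=0$, then $P\cot\theta\le\lambda N$ on $(0,\pi/2)$.*

*Proof.* Since $a$ decreases, it is positive on $[0,\pi/2)$. Let $\Xi=P\cot\theta$. If $v(0)<0$, then $\Xi<0$ near $0$. If $v(0)=0$, then $\Xi\to\lambda N$ as $\theta\to0$.

Where $\Xi>\lambda N$ we have $v>0$ and $v\kappa=S(\Xi+v^2)$. Dropping the negative term $a_\theta/a$, we get
$$SC\,\frac{\Xi_\theta}{\Xi}\le\frac{\lambda N+\lambda v^2/N}{\Xi+v^2}\,C^2-1<0.$$
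So $\Xi$ never exceeds $\lambda N$. ∎

**Proposition 4.** *Let $(a_i,v_i)$ be a $\lambda_i$-quarter for $i=1,2$. Suppose that*
$$\lambda_1\ge\lambda_2,\qquad a_1(0)\ge a_2(0),\qquad v_1(0)\ge0\ge v_2(0),\qquad a_2(\pi/2)=0.$$
*Then either $a_1(\pi/2)>0$, or $\lambda_1=\lambda_2$ and the quarters coincide.*

*Proof.* Both $v_i$ increase, and $v_2(\pi/2)=\kappa_2(\pi/2)>0$. So $v_2$ has a unique zero $\theta_0\in[0,\pi/2)$. On $[0,\theta_0]$ we have $v_1\ge v_2$. The right side of the first equation in (7) is nondecreasing in $v$, so $a_1\ge a_2$ there.

Put $d=a_1-a_2$ and $D=P_1-P_2$. Both are nonnegative at $\theta_0$. Writing $F=F_{\lambda_2}$, we have
$$D_\theta=E+[F(a_1,P_1)-F(a_1,P_2)]+[F(a_1,P_2)-F(a_2,P_2)],$$
where $E=(\lambda_1-\lambda_2)B(v_1)a_1C/\kappa_1\ge0$. On $[\theta_0,\pi/2)$, as long as $a_1>0$, the mean value theorem therefore gives
$$d_\theta=\alpha_1d+\beta_1D,\qquad D_\theta=\beta_2d+\alpha_2D+E.\tag{13}$$
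The coefficients are continuous and $\beta_1\ge0$. By Lemma 3 and (12), $\beta_2>0$ for $\theta>\theta_0$.

The maximum principle for this cooperative system gives $d\ge0$ and $D\ge0$. In particular $a_1\ge a_2>0$, so these inequalities hold on all of $[\theta_0,\pi/2)$.

Suppose $a_1(\pi/2)=0$. Both $a_i$ then have simple zeros at $\pi/2$, so $a_2/a_1$ has a positive finite limit. The coefficient $\alpha_2$ is an average of (10) at $a=a_1$, over values of $v$ between $v_2a_2/a_1$ and $v_1$. Near $\pi/2$ these values stay in a compact subset of $(0,\infty)$, so $\alpha_2$ is bounded.

Thus $D_\theta\ge-cD$ for some constant $c$. Since $D(\pi/2)=0$, it follows that $D\equiv0$ on $[\theta_0,\pi/2]$. Then (13) forces $E\equiv0$ and $d\equiv0$. So $\lambda_1=\lambda_2$ and the quarters coincide. ∎

Taking (8) as the second quarter gives a useful bound. Note that $a\ge\sqrt n$ is equivalent to $\sqrt N\sinh x\ge1$.

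**Corollary 5.** *A $g$-quarter with $a(0)\ge\sqrt n$ and $v(0)\ge0$ has $a(\pi/2)>0$.*

## 4. Symmetry and Uniqueness

**Proposition 6.** *Every simple closed geodesic is symmetric in the axis $x=0$.*

*Proof.* Suppose $\gamma$ is not. By uniqueness for (2), neither its top nor its bottom lies on the axis.

Write the right halves of $\gamma$ and of its mirror image as graphs $x_1(y)$ and $x_2(y)$ over $[y_B,y_T]$. Label them so that $x_1(y_T)>0$. The sum $x_1+x_2$ is positive in the interior and zero at the ends. On each graph, $C>0$ in the interior and $S$ increases from $-1$ to $1$. Let $\Delta$ denote the value on the first graph minus the value on the second, at the same height.

Define
$$J=e^{-V}S\cosh x,\qquad I=e^{-V}C\sinh x,\qquad H=w\,(NI+uJ),$$
where $w=\cos^{1/g}gy$. From (2) and (3),
$$J_y=\Bigl(1+\frac N{C^2}\Bigr)I,\qquad I_y=-J-\frac{uI}{C^2},\qquad H_y=(g-1)\,wB(u)J.\tag{14}$$

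At both ends $\Delta J=\Delta H=0$. Hence $\int wB(u)\Delta J\,dy=0$, and $\Delta J$ has an interior zero. The first equation in (14) shows that $\Delta J<0$ just below $y_T$, and that $\Delta J\ne0$ just above $y_B$. Let $\alpha\le\beta$ be the smallest and largest interior zeros.

*Step 1: at height $\beta$,*
$$0<x_1<x_2,\qquad S_1S_2>0,\qquad \sqrt N\sinh x_2>C_2.\tag{15}$$
Since $\Delta J<0$ on $(\beta,y_T)$, we have $\Delta J_y(\beta)\le0$. The last equation in (14) gives $\Delta H(\beta)>0$. Thus at $\beta$,
$$I_1>I_2,\qquad (1+N/C_1^2)I_1\le(1+N/C_2^2)I_2.$$
As $x_1+x_2>0$, the first inequality forces $x_1>0$. The second then gives $x_2>0$ and $C_1>C_2$.

Now $J=\cos^m(gy)\,S\cosh^{-N}x$ takes the same value on both graphs, and $|S_1|<|S_2|$. So $S_1S_2>0$ and $x_1<x_2$.

Keeping $y$ and $J$ fixed, regard $C$ and $I$ as functions of $x\in[x_1,x_2]$. Then $C$ is decreasing, and
$$\frac{d}{dx}\log I=\frac{C^2-N\sinh^2x}{C^2\sinh x\cosh x}.$$
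The numerator decreases in $x$. It is negative somewhere, because $I_1>I_2$. It is therefore negative at $x_2$, which proves (15).

*Step 2: either $\beta<0$, or $S_1,S_2<0$ at $\beta$.* Suppose instead that $\beta\ge0$ and $S_1,S_2>0$ at $\beta$. By (15) the graphs cross above $\beta$. Let $c\in(\beta,y_T)$ be the height of the last crossing, so that $x_1>x_2$ on $(c,y_T]$.

We have $\Delta S_y=\Delta(aC)+u\Delta S$, and $\Delta(aC)>0$ just below $y_T$. So $\Delta S<0$ just below $y_T$. At a largest zero of $\Delta S$ in $(c,y_T)$ we would have $\Delta S_y=C\Delta a>0$, which is impossible. Hence $0<S_1<S_2$ on $(c,y_T)$.

The function $R=n\log\cosh x-\log C$ satisfies $R_y=uS^2/C^2$. So $\Delta R$ strictly decreases on $(c,y_T)$. It tends to $0$ at $y_T$, since $C^2\sim2u(y_T)(y_T-y)$ on both graphs. Thus $\Delta R(c)>0$, which means $C_1<C_2$ at $c$. This contradicts $0<S_1\le S_2$.

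*Step 3: conclusion.* Apply Steps 1 and 2 to the reflection of $\gamma$ in $y=0$. They show that either $\alpha>0$, or $S_1,S_2>0$ at $\alpha$. Since $\alpha\le\beta$ and both $S_i$ increase, only two possibilities remain:

- $\beta>0$ and $S_1,S_2<0$ at $\beta$;
- $\alpha<0$ and $S_1,S_2>0$ at $\alpha$.

These are mirror images of each other, so we may assume the first.

On the second graph, the rightmost point lies at a height $y_*>\beta>0$. Put $\rho=\sqrt N\sinh x_2$. We claim that $\rho(y_*)\ge1$. If not, then $0<\rho<1$ on $[\beta,y_*]$. On $[\beta,y_*)$ we also have $u>0>S$, so
$$\kappa<n\tanh x_2\le\sqrt N\cosh x_2.$$
The last inequality is equivalent to $(1-\rho)(N-\rho)\ge0$. Hence
$$(\rho-C)_s=S\bigl(\kappa-\sqrt N\cosh x_2\bigr)>0.$$
By (15), $\rho-C$ is positive at $\beta$. It is then positive at $y_*$, where $C=1$. This contradiction proves the claim.

Corollary 5 now applies to the part of the second graph above $y_*$ and gives $x_2(y_T)>0$. But $x_2(y_T)=-x_1(y_T)<0$. ∎

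We can now prove part (a). Let $\gamma$ be a simple closed geodesic with rightmost point $(X,y_*)$. By Propositions 2 and 6, $\gamma$ and its reflection in $y=0$ give two $g$-quarters ending at $a=0$. They have the same $a(0)$, and their values of $v(0)$ are $\pm u(y_*)$. Proposition 4 shows that they coincide. So $y_*=0$ and $\gamma$ is symmetric in both axes.

Given two simple closed geodesics, both quarters thus start with $v=0$ and end with $a=0$. Take the one with the larger $a(0)$ as the first quarter in Proposition 4. They coincide, which proves uniqueness.

For existence, shoot from $(X,0)$ with $X>0$ and $\theta=0$. While $\theta\le\pi/2$, equation (3) gives $\kappa\ge ce^V\ge c\cos^{-m}gy$ with $c>0$. Since $S_y=\kappa$ and $\cos^{-m}gy$ is not integrable up to $\pi/(2g)$, the curve reaches $\theta=\pi/2$ inside $\Omega$. Let $e(X)$ be its abscissa there. This function is continuous, and $e(X)>0$ for large $X$ by Corollary 5.

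As $X\to0$, the graphs $x(y)/X$ converge locally uniformly to the solution of
$$(\phi_y\cos^mgy)_y=-n\phi\cos^mgy,\qquad\phi(0)=1,\quad\phi_y(0)=0.$$
If $\phi$ stayed nonnegative, then $\phi_y\le-c\cos^{-m}gy$ near $\pi/(2g)$, forcing $\phi\to-\infty$. So $\phi$ becomes negative, and $e(X)<0$ for small $X$. At a zero of $e$, reflecting the arc in both axes produces a simple closed geodesic. This completes (a).

For part (b), let $\Sigma$ be an invariant embedded minimal $S^1\times S^m\times S^m$. It avoids the two fixed poles, because the group preserves no tangent hyperplane there. Its orbit space is a circle or an interval.

In the interval case, $\Sigma$ is a union of two copies of $D^{m+1}\times S^m$. Its fundamental group would be cyclic for $m=1$ and trivial for $m\geq 2$, which is false. So $\Sigma=\Sigma_\gamma$ for a simple closed curve $\gamma\subset\Omega$, and (a) applies.

Finally, let $\Sigma\subset S^4$ be an embedded minimal three-torus whose symmetry group has dimension at least two. The identity component acts effectively, since $\Sigma$ is not an equator. A compact connected Lie group acting effectively on a torus is itself a torus [CR]. The identity component is therefore a maximal torus of $SO(5)$, and so is conjugate to $SO(2)\times SO(2)$. This proves (b).

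## 5. The Saddle Point Property

Let $\gamma$ be the geodesic of part (a). The two reflections split the eigenvalue problem for $-L$ into four problems on $0\le\theta\le\pi/2$, with a Dirichlet or Neumann condition at each end. Part (c) is the sum of the counts in the following statement.

**Proposition 7.** *None of the four problems has eigenvalue zero. The problem with two Dirichlet conditions has no negative eigenvalue. Each of the other three has exactly one.*

*Proof.* Vary $(x,y)$ at fixed $\theta$, and call the variation $(\xi,\eta)$. It satisfies
$$\xi_\theta=\frac{S\delta}{\kappa^2},\qquad\eta_\theta=-\frac{C\delta}{\kappa^2},\qquad\delta=a'C\xi+u'S\eta.$$
Then $f=\xi C+\eta S$ solves $Lf=0$, and $f_\theta=\eta C-\xi S$.

First take $(\xi,\eta)=(1,0)$ at $\theta=\pi/2$. Both $\xi$ and $\eta$ are positive just below $\pi/2$. While they remain so, $\eta$ grows as $\theta$ decreases. We also have
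$$(C^2a\xi-S^2u\eta)_\theta=-2SC(a\xi+u\eta),$$
a relative of the familiar $\sin2\theta$ identity for Abresch–Langer curves. The quantity in parentheses on the left vanishes at $\pi/2$, so it is positive below $\pi/2$. This prevents $\xi$ from vanishing, down to and including $\theta=0$. Thus $f(\pi/2)=0$ and $f>0$ on $[0,\pi/2)$. The first Dirichlet eigenvalue is therefore positive.

Next take $(\xi,\eta)=(1,0)$ at $\theta=0$, so that $f_\theta(0)=0$. The variations
$$\dot a=a'\xi,\qquad\dot P=a'u\xi+au'\eta$$
solve the linearization of (9). By Lemma 3 and (12), this system is cooperative and $\partial_aF_g>0$ on $(0,\pi/2)$. By (10), $\partial_PF_g$ is bounded.

It follows that $\dot a>0$ on $[0,\pi/2)$ and $\dot P>0$ on $(0,\pi/2]$. Since $\dot P=nu\xi$ at $\pi/2$, we conclude that $\xi>0$ on the whole quarter.

At any zero of $f$ we then have $f_\theta=-\xi/S<0$, so $f$ has at most one zero. Moreover $f_\theta(\pi/2)=-\xi(\pi/2)<0$. By Sturm's oscillation theorem, the second Neumann eigenvalue is positive. By the min-max principle, so is the second eigenvalue of each mixed problem.

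Finally, by (5), the test functions $C$ and $S$ show that both mixed problems have a negative first eigenvalue. The same then holds for the Neumann problem. ∎

*Remark.* Two questions remain open here. For unequal multiplicities the weight is no longer even in $y$, and our comparison of the upper and lower quarters does not give uniqueness. We also do not decide whether $S^4$ contains embedded minimal hypertori with less symmetry. For self-shrinkers, a torus without rotational symmetry has recently been announced [Pa], so the hypothesis in (b) may be necessary.
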